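\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}
\newcommand{\LC}{\textsc{Longest Cycle}}
\newcommand{\LP}{\textsc{Longest Path}}
\newcommand{\HC}{\textsc{Hamiltonicity}}
\newcommand{\GC}{\textsc{Graph Coloring}}
\newcommand{\ATSP}{\textsc{Asymmetric TSP}}

\begin{document}

\title{Approximation Schemes for Hamiltonicity and Coloring Parameterized by Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Four classical problems are FPT for treewidth but W[1]-hard for clique-width:
\textsc{Max Cut}, \textsc{Edge Dominating Set}, \HC\ and \GC. Lampis gave FPT
approximation schemes for the first two and asked about the third. We give
deterministic schemes for both remaining problems. From a clique-width
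expression with $w$ labels we find a path or cycle of length $(1-\eps)\OPT$ in
time $(w/\eps)^{O(w)}n^{O(1)}$, even in vertex-weighted digraphs, and a proper
coloring with $(1+\eps)\chi$ colors in time $(1/\eps)^{2^{O(w)}}n^{O(1)}$. Under
the ETH both exponents have the optimal form, and for coloring a doubly
exponential dependence on $w$ is needed already for a fixed $\eps$. The same
technique gives schemes for covering and packing with CMSO$_1$-definable vertex
sets, and for the asymmetric TSP parameterized by treewidth.
\end{abstract}

\section{Introduction}

Clique-width extends treewidth to dense graphs, and most problems that are FPT
for treewidth stay FPT under this extension. The best known exceptions are the
four problems studied by Fomin et al.~\cite{FGLS10,FGLS14,FGLSZ19}:
\textsc{Max Cut}, \textsc{Edge Dominating Set}, \HC\ and \GC. Their dynamic
programs must count, the counters can be as large as $n$, and this makes all
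four W[1]-hard.

Lampis~\cite{Lampis14} showed that for the first two problems the hardness
disappears once an error of $1+\eps$ is allowed. His method rounds the counters,
and it works when they are only ever added. He singled out \HC, whose dynamic
program also subtracts, as the main open case. The standard program for \GC\
subtracts as well. In this paper we show that approximation removes the
hardness of these two problems too.

\begin{theorem}[partial statement]
\LC, \LP\ and \GC\ have deterministic FPT approximation schemes parameterized by
clique-width.
\end{theorem}

\setcounter{theorem}{0}

No constraint is relaxed here. The output is a single simple cycle or path, or a
proper coloring of all vertices, and the error is relative to the optimum. In
general graphs it is NP-hard to approximate the chromatic number, or the longest
directed path, even within $n^{1-\eps}$ \cite{Zuckerman07,BHK04}.

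\subsubsection*{Paper overview:} If two large counters are known only
approximately, then nothing is known about their difference. We therefore do
not try to estimate the counters of an optimal solution. Instead, we change the
solution until it agrees with what the tables store. We go up a decomposition of
small height, one level at a time. At each level a single global modification
makes \emph{all} large counters shrink, or makes all of them grow, by a small
fraction. The resulting slack absorbs the rounding on that level. The
modifications are random, but they occur only in the analysis.

For coloring it is enough to duplicate a random sample of the color classes.
Cycles are harder. We view a cycle as an Eulerian subgraph of an auxiliary
network, split it into simple cycles, and would like to delete a random sample
of these. However, one deletion can disconnect much of the solution. Our main
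tool, the Thinning Lemma, avoids this. It protects a set of cycles that contains
at most two through any vertex, in such a way that every part of the solution
depends on only logarithmically many unprotected cycles. A second ingredient, a
rounding of degree vectors along a maximum spanning forest, brings the exponent
down to $O(w)$. Section~\ref{sec:tours} develops these tools without reference
to graph widths, and Section~\ref{sec:algs} applies them.

\subsubsection*{Summary of results:} Throughout, $\eps\in(0,\frac12]$ and
$w\ge2$. In the next three theorems we omit factors polynomial in the input
size, and we assume that a feasible solution exists.

\begin{theorem}\label{thm:cw}
Given a graph $G$ and a clique-width expression for it with $w$ labels, we can
compute each of the following deterministically.
\begin{enumerate}
\item A path, or a cycle, whose weight is at least $1-\eps$ times the maximum,
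in time $(w/\eps)^{O(w)}$. Here $G$ may be directed, and its vertices carry
arbitrary non-negative weights.
\item In the same setting and the same time, a closed walk through all vertices
whose weight is at most $1+\eps$ times the minimum. Every visit to a vertex is
counted.
\item A proper coloring with at most $(1+\eps)\chi(G)$ colors, in time
$(1/\eps)^{2^{O(w)}}$.
\item For a CMSO$_1$ formula $\varphi(X)$, a cover of $V(G)$ by at most
$(1+\eps)\OPT$ sets satisfying $\varphi$, and a family of at least
$(1-\eps)\OPT$ disjoint non-empty sets satisfying $\varphi$, in time
$(1/\eps)^{f(\varphi,w)}$ for a computable function $f$.
\end{enumerate}
\end{theorem}

The first two items are the standard maximization and minimization versions of
\HC. The last item covers, for example, vertex arboricity, cochromatic number,
domatic number, cycle packing and $H$-packing. The technique also gives a result
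for treewidth.

\begin{theorem}\label{thm:tw}
Given a digraph with non-negative arc weights and a tree decomposition of width
$w$ of its underlying graph, we can compute a $(1+\eps)$-approximate solution to
\ATSP\ (a lightest closed walk through all vertices) deterministically in time
$(w/\eps)^{O(w)}$.
\end{theorem}

The difference between the running times for cycles and for coloring is
unavoidable.

\begin{theorem}\label{thm:lb}
Assume the Exponential Time Hypothesis (ETH).
\begin{enumerate}
\item For no computable $f$ is there an approximation scheme for \LC\ in time
$f(w)(1/\eps)^{o(w)}$, or for \GC\ in time $f(w)(1/\eps)^{2^{o(w)}}$.
\item There is a constant $\eps_0>0$ such that \GC\ has no
$(1+\eps_0)$-approximation in time $2^{2^{o(w)}}$, even if an expression with
$w$ labels is given.
\end{enumerate}
\end{theorem}

\subsubsection*{Previous work:} The exact complexity of our two main problems is
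well understood. \HC\ can be solved in time $n^{O(w)}$ \cite{BKK20}, which was
recently extended to multi-clique-width \cite{BCK26}, and \GC\ in time
$n^{2^{O(w)}}$ \cite{KR03}. Both are W[1]-hard \cite{FGLS10}, and the ETH rules
out times $f(w)n^{o(w)}$ and $f(w)n^{2^{o(w)}}$ respectively \cite{FGLSZ19}.
Rao~\cite{Rao07} gave XP algorithms for partitioning into MSO-definable sets.
Packing triangles is already W[1]-hard for clique-width \cite{BK26}. \ATSP\ has
polynomial-time constant-factor approximations \cite{STV20,Vygen26}, but under
the ETH it cannot be solved exactly in time $f(w)n^{o(w)}$ for pathwidth $w$
\cite{MSS16}.

On the approximation side, the closest work is that of Lampis~\cite{Lampis14}.
He also observed, crediting a referee, that rounding errors can be controlled by
balancing a tree decomposition, and we use this idea. Chu and Lin~\cite{CL23}
removed the capacity violations from his scheme for \textsc{Capacitated Vertex
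Cover}. Dreier, Ganian and Hamm~\cite{DGH} developed his approach into a
meta-theorem. On clique-width their formulas use a bounded number of vertex
sets, whereas a cycle is a set of edges and a coloring has an unbounded number
of classes. We know of no earlier constant-factor FPT approximation for \LP,
\LC\ or \GC\ parameterized by clique-width.

We borrow two more ideas. Bergougnoux, Kant\'e and Kwon~\cite{BKK20} showed that
a family of paths may be summarized by the degrees and components of a
multigraph on the labels. Our patterns are an approximate form of that summary.
Our protected cycles are found by the path argument of
Gy\'arf\'as~\cite{Gyarfas87}, in the separator form used in \cite{BLMPTL19}.

\section{Definitions and Preliminaries}

Logarithms are to base $2$. Weights are non-negative rationals, $\wt$ denotes
total weight, and we suppress factors polynomial in the bit length of the
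weights. For integers $K\ge1$ and $m\ge2$ we have $(\ln m)^K/K!\le e^{\ln m}$,
and hence
\begin{equation}\label{eq:log}
(\log m)^K\le(2K)^K m .
\end{equation}

A \emph{network} is a digraph with weighted arcs, in which loops and parallel
arcs are allowed. We often identify it with its set of arcs. An arc from $a$ to
$b$ has \emph{type} $(a,b)$. The set $F_e$ of all arcs of type $e$ in a network
$F$ is a \emph{bundle}. A \emph{tour} is a non-empty, weakly connected set of
arcs in which every vertex has equal in-degree and out-degree. Equivalently, it
is the arc set of a closed trail, where a trail is a walk that repeats no arc. A
tour is \emph{through $s$} if one of its arcs is incident with $s$. Replacing an
arc by another arc of the same type preserves these properties.

\subsubsection*{Graph widths}

Tree decompositions of a network are those of its underlying graph. We use the
following result of Bodlaender and Hagerup.

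\begin{lemma}[\cite{BH98}]\label{lem:balance}
A tree decomposition of width $w$ of an $m$-vertex graph can be turned in
polynomial time into a rooted binary one of width at most $3w+2$ and height
$O(\log m)$.
\end{lemma}

A clique-width expression with $w$ labels is a rooted tree of operations. A leaf
introduces one labeled vertex. An internal node takes a disjoint union, or
renames a label $i$ to $j$, or joins $i$ to $j$. A join has $i\ne j$ and adds
all arcs from vertices labeled $i$ to vertices labeled $j$. In an undirected
graph every join is made in both directions. As usual, we assume that $w$ and
the size of the expression are polynomial in $n=|V(G)|$. For undirected graphs
an expression with $2^{O(w)}$ labels can be found in FPT time if the clique-width
or the rank-width is at most $w$ \cite{OS06}. So our schemes remain FPT on such
graphs when no expression is supplied.

We use the expression through the following network $N(G)$. For every node $t$
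and label $i$ it has two vertices, $\vout(t,i)$ and $\vin(t,i)$. Its arcs are as
follows.
\begin{enumerate}
\item If a leaf $t$ introduces $v$ with label $i$, there is one arc $a_v$ from
$\vin(t,i)$ to $\vout(t,i)$. It has the weight of $v$.
\item If $c$ is a child of $t$, and label $i$ at $c$ becomes label $j$ at $t$
(possibly $j=i$), there are $n$ arcs from $\vout(c,i)$ to $\vout(t,j)$ and $n$
arcs from $\vin(t,j)$ to $\vin(c,i)$.
\item If $t$ joins $i$ to $j$, there are $n$ arcs from $\vout(t,i)$ to
$\vin(t,j)$.
\end{enumerate}
Arcs of the last two kinds are \emph{auxiliary} and have weight $0$. Note that
$a_v$ is the only arc leaving its tail and the only arc entering its head.

\begin{lemma}\label{lem:network}
The auxiliary arcs form an acyclic digraph. It contains a path from the head of
$a_u$ to the tail of $a_v$ if and only if $uv$ is an arc of $G$. A tree
decomposition of $N(G)$ of width less than $4w$ can be computed in polynomial
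time.
\end{lemma}

\begin{proof}
An auxiliary walk climbs the expression on out-vertices, uses at most one join
arc, and then descends on in-vertices. It is therefore a path. It can lead from
$a_u$ to $a_v$ exactly when some common ancestor of the two leaves joins the
current label of $u$ to the current label of $v$. For the decomposition, let the
bag of $t$ consist of the vertices created for $t$ and for its parent. \qed
\end{proof}

\section{Thinning and Rounding Tours}\label{sec:tours}

We first show that all large bundles of a tour can be made smaller, or larger,
at the same time and at little cost. We then round networks in such a way that
the error is a small fraction of a large bundle. In this section $M\ge2$ is an
integer and $\ell=\lceil\log(4M)\rceil$. We begin with a standard sampling
estimate.

\begin{lemma}[Sampling]\label{lem:sample}
Let $\Omega$ be a finite set with non-negative costs $c$, let $\mathcal B$ be a
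family of at most $M$ subsets of $\Omega$, and let $0<\delta\le1$. There is a
set $S\subseteq\Omega$ with $c(S)\le16\delta\ell\,c(\Omega)$ such that
$|S\cap B|\ge\lfloor\delta|B|\rfloor$ for all $B\in\mathcal B$.
\end{lemma}

\begin{proof}
If $8\delta\ell\ge1$, take $S=\Omega$. Otherwise put each element in $S$
independently with probability $8\delta\ell$. By Markov's inequality the cost
bound fails with probability at most $\frac12$. Only the sets $B$ with
$\delta|B|\ge1$ impose a condition. For these, $|S\cap B|$ has mean
$\mu=8\delta\ell|B|\ge8\ell$. By the Chernoff bound it is below $\mu/2$ with
probability at most $e^{-\mu/8}\le\frac1{4M}$, and $\mu/2\ge\delta|B|$. The
total failure probability is at most $\frac34$. \qed
\end{proof}

The next lemma will tell us which cycles to protect.

\begin{lemma}\label{lem:protect}
Let $\Gamma$ be a connected graph with $\nu$ vertices and let $r$ be one of
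them. There is a vertex set $P\ni r$ that induces a disjoint union of paths,
such that every vertex has a path to $r$ with at most $\log\nu$ vertices outside
$P$.
\end{lemma}

\begin{proof}
We first find an induced path $P_0$ starting at $r$ such that all components of
$\Gamma-N[P_0]$ have at most $\nu/2$ vertices, where $N[\cdot]$ is the closed
neighborhood. Put $v_1=r$ and $K_0=V(\Gamma)$. Suppose that $v_1,\dots,v_i$ is
an induced path, that $K_{i-1}$ is a component of $\Gamma-N[v_1,\dots,v_{i-1}]$
with more than $\nu/2$ vertices, and that $N[v_i]$ meets $K_{i-1}$. If we are
not done, $\Gamma-N[v_1,\dots,v_i]$ has a component $K_i$ with more than $\nu/2$
vertices, and $K_i\subsetneq K_{i-1}$. Since $K_{i-1}$ is connected, some
$v_{i+1}\in K_{i-1}\setminus K_i$ has a neighbor in $K_i$. This vertex lies in
$N[v_i]$, as otherwise it would belong to $K_i$. It differs from $v_i$, which
has no neighbor in $K_i$. So it extends the induced path, and our assumptions
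hold for $i+1$. The sets $K_i$ shrink, so the process ends.

In each component $K$ of $\Gamma-N[P_0]$ pick a vertex $r_K$ with a neighbor in
$N[P_0]$, and obtain a set $P_K$ for $K$ and $r_K$ by induction on $\nu$. Let
$P$ be the union of $P_0$ and all $P_K$. There are no edges between these sets,
so $P$ induces a disjoint union of paths. A vertex of $P_0$ reaches $r$ inside
$P$. A vertex of $N[P_0]\setminus P_0$ needs one vertex outside $P$, namely
itself, and in this case $\nu\ge2$. A vertex of $K$ needs at most
$\log(\nu/2)$ such vertices to reach $r_K$, and one more to reach $r$. \qed
\end{proof}

\begin{lemma}[Thinning]\label{lem:thin}
Let $X$ be a tour through $s$ with at most $M$ arcs, and let
$0<\delta\le\frac14$. There is a tour $Y\subseteq X$ through $s$ such that
$\wt(Y)\ge(1-32\delta\ell^2)\,\wt(X)$ and
$|Y\cap B|\le|B|-\lfloor\delta|B|\rfloor$ for every bundle $B$ of $X$.
\end{lemma}

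\begin{proof}
Partition $X$ into simple directed cycles, counting loops as cycles. Let
$\Gamma$ be the graph on these cycles in which two are adjacent if they share a
vertex. It is connected. Apply Lemma~\ref{lem:protect} with a cycle $r$ through
$s$. This gives a set $P$, and for each cycle $C$ a path $Q_C$ in $\Gamma$ from
$C$ to $r$. Let $\Omega$ be the set of cycles outside $P$, and give
$C'\in\Omega$ the cost
\[ c(C')=\sum_{C:\ C'\in Q_C}\wt(C). \]
Each $Q_C$ contains at most $\ell$ members of $\Omega$, so
$c(\Omega)\le\ell\,\wt(X)$.

The arcs of a bundle $B$ lie on $|B|$ different cycles. These form a clique in
$\Gamma$, so at most two of them are in $P$. Let $B'\subseteq\Omega$ be the set
of the others. If $\delta|B|\ge1$ then $|B|\ge4$, and so $|B'|\ge|B|/2$. Apply
Lemma~\ref{lem:sample} to the sets $B'$ with parameter $2\delta$. We obtain
$S\subseteq\Omega$ with $c(S)\le32\delta\ell^2\,\wt(X)$, whose cycles contain at
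least $\lfloor\delta|B|\rfloor$ arcs of every bundle $B$.

Let $Y$ be the union of the cycles in the component of $r$ in $\Gamma-S$. This
is a tour through $s$ that satisfies the bounds on the bundles. If a cycle $C$
is not in $Y$, then $Q_C$ meets $S$. Hence $\wt(X)-\wt(Y)\le c(S)$. \qed
\end{proof}

The opposite operation is easier, because it cannot harm connectivity.

\begin{lemma}[Thickening]\label{lem:thick}
Let $X$ be a tour with at most $M$ arcs, and let $0<\delta\le1$. By adding
copies of its arcs we can obtain a tour $Y$ in which every bundle $B$ has gained
at least $\lfloor\delta|B|\rfloor$ arcs, such that
$\wt(Y)\le(1+32\delta\ell)\,\wt(X)$ and $|Y|\le(1+32\delta\ell)|X|$.
\end{lemma}

\begin{proof}
Partition $X$ into simple cycles. Give a cycle $C$ the cost
$|C|/|X|+\wt(C)/\wt(X)$, omitting the second term if $\wt(X)=0$. The total cost
is at most $2$. Apply Lemma~\ref{lem:sample}, with one set for each bundle $B$,
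consisting of the $|B|$ cycles that meet it. Duplicate the chosen cycles. \qed
\end{proof}

We now turn to rounding. Fix $0<\delta\le\frac14$ and a set $U$ of at most $k$
vertices. Take two copies $U^+,U^-$ of $U$. We regard a type $e=(a,b)$ as the
edge $a^+b^-$ of a bipartite graph, and write
$\mathbf 1_e\in\mathbb Z^{U^+\cup U^-}$ for the incidence vector of this edge.
For a network $F$ on $U$, the vector $\deg F=\sum_e|F_e|\,\mathbf 1_e$ lists all
out-degrees and in-degrees.

\begin{definition}\label{def:pattern}
A \emph{pattern} on $U$ consists of a set $T$ of types that forms a forest on
$U^+\cup U^-$ and, for each $e\in T$, a power of two $r_e\in[1,M]$ and an
integer $c_e$ with $|c_e|\le4k^2/\delta+1$. Put $g_e=\lceil\delta r_e\rceil$. A
network $F$ on $U$ \emph{fits} the pattern if $|F_e|\ge r_e$ for all $e\in T$
and there are integers $0\le z_e<g_e$ such that
\begin{equation}\label{eq:fit}
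\deg F=\sum_{e\in T}(c_eg_e+z_e)\,\mathbf 1_e .
\end{equation}
The pattern \emph{describes} $F$ if, in addition, $r_e\le\lceil|F_e|/2\rceil$
for all $e\in T$, and $T$ connects $a^+$ to $b^-$ whenever $F$ has an arc of
type $(a,b)$.
\end{definition}

Since $|T|<2k$, there are only $(k\ell/\delta)^{O(k)}$ patterns.

\begin{lemma}\label{lem:pattern}
Every network $F$ on $U$ with at most $M$ arcs is described by some pattern.
\end{lemma}

\begin{proof}
Consider the bipartite graph of the types that occur in $F$, and give the edge
$e$ the weight $|F_e|$. Let $T$ be a spanning forest of maximum weight. For
$e\in T$ let $r_e$ be the largest power of two that is at most
$\lceil|F_e|/2\rceil$. Then $r_e\le|F_e|<4r_e$.

Let $f$ be a type that occurs in $F$. The path in $T$ between its two ends has
odd length, so $\mathbf 1_f$ is the alternating sum of the vectors $\mathbf 1_e$
along this path. By the choice of $T$, every $e$ on the path has
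$|F_e|\ge|F_f|$. Summing over the at most $k^2$ types gives
$\deg F=\sum_{e\in T}\lambda_e\mathbf 1_e$, with integers $\lambda_e$ that
satisfy $|\lambda_e|\le k^2|F_e|\le4k^2r_e$. Take
$c_e=\lfloor\lambda_e/g_e\rfloor$ and $z_e=\lambda_e-c_eg_e$. \qed
\end{proof}

Networks with the same pattern can replace one another in a tour after small
corrections. This can be done in any number of places at once.

\begin{lemma}[Exchange]\label{lem:exchange}
Let a tour $X$ through $s$ be partitioned into networks $X_t$ on vertex sets
$U_t$. For each $t$, let $F_t$ be a network on $U_t$ that fits a pattern
describing $X_t$, and let $T_t$ be the forest of this pattern. Then there are
integers $\Delta_{t,e}$, for $e\in T_t$, with
\[ |\Delta_{t,e}|<\delta\,|(F_t)_e| \]
and the following property. If we change the size of each bundle $(F_t)_e$ by
$\Delta_{t,e}$, adding or removing arbitrary arcs of type $e$, then the
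arc-disjoint union $Z$ of the resulting networks is a tour through $s$ with
$|Z|=|X|$.
\end{lemma}

\begin{proof}
Let $z_e$ and $z'_e$ be the integers of (\ref{eq:fit}) for $X_t$ and $F_t$
respectively, and put $\Delta_{t,e}=z_e-z'_e$. Then
$|\Delta_{t,e}|\le g_e-1<\delta r_e\le\delta|(F_t)_e|$. The changed network has
the same degree vector as $X_t$. So every vertex has the same in-degree and
out-degree in $Z$ as in $X$. The changed network also keeps an arc of every type
in $T_t$. By the definition of describing, it weakly connects the two ends of
every arc of $X_t$. As $X$ is weakly connected and touches the same vertices as
$Z$, it follows that $Z$ is weakly connected. \qed
\end{proof}

\section{Approximation Schemes}\label{sec:algs}

We first give the scheme for long cycles. We then adapt it to the TSP by
replacing thinning with thickening. The schemes for covering and packing, which
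include coloring, need only Lemma~\ref{lem:sample} from the previous section.

\subsection{Longest Path and Longest Cycle}\label{sec:cycle}

We solve a more general problem on networks of small treewidth.

\begin{theorem}\label{thm:tour}
Let $D$ be a network with $m$ vertices and arcs in total, given with a tree
decomposition of width $w$, and let $s$ be a vertex that lies on a tour. In time
$(w/\eps)^{O(w)}m^{O(1)}$ we can find a tour through $s$ whose weight is at
least $1-\eps$ times the maximum weight $\OPT$ of such a tour.
\end{theorem}

This implies item~1 of Theorem~\ref{thm:cw}. To approximate the heaviest path of
$G$ from $x$ to $z\ne x$, add to $N(G)$ a vertex $s$, one arc from $s$ to the
tail of $a_x$, and one arc from the head of $a_z$ to $s$, both of weight $0$. A
closed trail starting at $s$ traverses distinct arcs $a_v$, the first being
$a_x$ and the last $a_z$. By Lemma~\ref{lem:network} they spell out an $x$--$z$
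path of $G$ of the same weight. Conversely, each of the fewer than $n$ steps of
an $x$--$z$ path can be routed along an auxiliary path. Each such path uses a
bundle at most once, so the $n$ parallel arcs suffice to obtain a tour.

For \LP\ we try all pairs $x,z$ and all single vertices. For a directed cycle we
try all arcs $zx$. For an undirected cycle we try all vertices $y$ and all
pairs $x\ne z$ of neighbors of $y$. We delete $a_y$ from the network, find an
$x$--$z$ path, and close it through $y$.

It remains to prove Theorem~\ref{thm:tour}.

\subsubsection*{Dynamic Program}

We work on a rooted tree in which every node has at most two children and all
leaves have the same depth $H\ge1$, where $H=O(w\log m)$. The arcs of $D$ are
distributed among the leaves, and $A_t$ is the set of arcs below the node $t$.
Each node has a \emph{boundary} $U_t\ni s$ of at most $k=3w+4$ vertices, and the
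following hold.
\begin{enumerate}
\item At a leaf, $U_t$ contains the ends of all arcs in $A_t$. At the root,
$U_t=\{s\}$.
\item At an internal node, the union of the children's boundaries is either
$U_t$, or $U_t\cup\{p\}$ for one vertex $p\notin U_t$. In the second case we say
that $t$ \emph{forgets} $p$, and all arcs of $D$ incident with $p$ lie in $A_t$.
\end{enumerate}
To build this tree, apply Lemma~\ref{lem:balance}, add $s$ to all bags, and
assign each arc to a bag that contains its ends. Process the bags bottom-up. For
each bag, create a leaf with this boundary and the assigned arcs, and merge it
in turn with the trees built for the children of the bag. Then forget, one at a
time, the vertices that are not in the parent bag (at the root, all but $s$).
Finally, equalize the depths with unary nodes. The \emph{level} of a node is $H$
minus its depth. The sets $A_t$ on any one level partition the arcs of $D$.

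We use patterns with $M=m$, $\ell=\lceil\log(4M)\rceil$ and
$\delta=\eps/(33H\ell^2)$.

A \emph{system} at $t$ is a set of pairwise arc-disjoint non-empty trails in
$A_t$ whose ends lie in $U_t$. We call these trails its \emph{members}. We also
view a system as a network on $U_t$, in which each member is a single arc with
the ends and the weight of the trail. The table of $t$ is a list of systems. At
a leaf it holds one system, whose members are the arcs of $A_t$.

Let $t$ be an internal node. Choose one stored system from each child, in all
possible ways, and let $F$ be their union. If $t$ forgets nothing, $F$ is a
\emph{candidate} at $t$. If $t$ forgets $p$, then $F$ gives the following
candidates, none of which has a loop at $p$:
\begin{itemize}
\item $F$ with its loops at $p$ deleted;
\item for each member $f$ that leads from $U_t$ to $p$, the result of appending
all loops at $p$ to $f$.
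\end{itemize}
A system at $t$ is \emph{derived} from a candidate if it consists of
\emph{direct} and \emph{indirect} members. A direct member is a member of the
candidate with both ends in $U_t$. An indirect member is the concatenation of a
member ending at $p$ and a member starting at $p$. No member of the candidate
may be used twice. A derived system \emph{matches} a pattern on $U_t$ if it fits
the pattern and, for each $e\in T$, it has at least $r_e$ direct members or at
least $r_e$ indirect members of type $e$.

For every pattern, the table of $t$ stores a heaviest matching system among
those derived from any candidate, if there is one. At the root all members are
closed trails through $s$. We output the union of the members of the heaviest
non-empty system stored there.

\begin{lemma}\label{lem:flow}
For a given candidate and pattern, a heaviest matching derived system can be
found with at most $4^k$ minimum-cost flow computations.
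\end{lemma}

\begin{proof}
Create nodes $a^+,a^-,a',a''$ for $a\in U_t$ and a node $[ab]$ for each type
$(a,b)$ on $U_t$. Add uncapacitated arcs $a^+\to[ab]$ and $a'\to b''$. Their
flows will count the direct and the indirect members of type $(a,b)$. Each
member of the candidate becomes an arc of capacity $1$ whose profit is its
weight. This arc is $[ab]\to b^-$ for a member of type $(a,b)$, it is
$a^+\to a'$ for type $(a,p)$, and it is $b''\to b^-$ for type $(p,b)$. For each
$e=(a,b)\in T$ add an arc $b^-\to a^+$ of capacity $g_e-1$, whose flow will be
$z_e$. Arcs that do not represent members have profit $0$.

Let $d=\sum_{e\in T}c_eg_e\mathbf 1_e$. Require net outflow $d(a^+)$ at each
$a^+$, net inflow $d(b^-)$ at each $b^-$, and conservation elsewhere. A derived
system that satisfies (\ref{eq:fit}) gives a feasible integral flow whose profit
is its weight. Conversely, a feasible integral flow gives such a system: we
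pair the chosen members at $p$ according to the flows on the arcs $a'\to b''$.
Finally, for each $e=(a,b)\in T$ we put the lower bound $r_e$ on one of the arcs
$a^+\to[ab]$ and $a'\to b''$. We try all $2^{|T|}\le4^k$ choices. \qed
\end{proof}

\subsubsection*{Analysis}

Each table has $(k\ell/\delta)^{O(k)}=(w\log m/\eps)^{O(w)}$ entries, and each
choice of entries from the children gives at most $m+1$ candidates. The running
time now follows from Lemma~\ref{lem:flow} and (\ref{eq:log}). The approximation
ratio is the case $h=H$ of the next lemma, because
$(1-33\delta\ell^2)^H\ge1-\eps$.

\begin{lemma}\label{lem:main}
For each $h\in\{0,\dots,H\}$ we can choose one stored system at every node of
level $h$ so that their union, viewed as a network, contains a tour through $s$
of weight at least $(1-33\delta\ell^2)^h\,\OPT$.
\end{lemma}

\begin{proof}
For $h=0$ the union is $D$. Let $h\ge1$, and let $X$ be the tour obtained for
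level $h-1$. It has at most $m$ members, since they are arc-disjoint non-empty
trails of $D$. We change it in three steps.

\emph{Step 1: removing the forgotten vertices.} Let $t$ be a node of level $h$,
and let $F$ be the union of the systems chosen at its children. If $t$ forgets
nothing, then $X\cap F$ is derived from the candidate $F$. Suppose that $t$
forgets $p$. All arcs of $D$ at $p$ lie in $A_t$, so all members of $X$ with an
end at $p$ lie in $F$. If there are none, then $X\cap F$ is derived from the
candidate that deletes the loops at $p$.

Otherwise, since $X$ is a tour through $s\ne p$, it has a member $f$ that leads
from $U_t$ to $p$. Use the candidate belonging to $f$: remove the loops at $p$
from $X$, and replace $f$ by its extension. We still have a tour through $s$,
and the weight has not decreased. Now follow an Euler circuit of this tour from
$s$, and concatenate every member entering $p$ with its successor. The result is
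again a tour through $s$.

Different nodes $t$ act on different members, so we can treat them one after
another. We end with a tour through $s$ of weight at least $\wt(X)$, which is a
union of derived systems $X_t$, one for each node of level $h$.

\emph{Step 2: passing to stored systems.} By Lemma~\ref{lem:pattern}, some
pattern describes $X_t$. Among the members of type $e$, at least
$\lceil|(X_t)_e|/2\rceil$ are direct or at least that many are indirect, so
$X_t$ matches this pattern. The table of $t$ therefore holds a system $F_t$ that
fits the pattern and has $\wt(F_t)\ge\wt(X_t)$.

Apply Lemma~\ref{lem:exchange}. Where a bundle must shrink, remove its lightest
members. Where it must grow, add \emph{dummy} arcs of weight $0$. We obtain a
tour $Z$ through $s$ with $|Z|\le m$ and $\wt(Z)\ge(1-\delta)\wt(X)$. Among the
arcs of one type that come from one node $t$, at most a $\delta$ fraction are
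dummies. Summing over $t$, every bundle $B$ of $Z$ contains at most
$\lfloor\delta|B|\rfloor$ dummies.

\emph{Step 3: removing the dummies.} Apply Lemma~\ref{lem:thin} to $Z$. The
resulting tour $Y$ uses at most $|B|-\lfloor\delta|B|\rfloor$ arcs of each
bundle $B$, and $B$ has at least this many arcs that are not dummies. So we can
replace the dummies in $Y$ by distinct unused members of the same types, which
does not decrease the weight. This gives a tour through $s$ inside
$\bigcup_tF_t$ of weight at least
\[ (1-32\delta\ell^2)(1-\delta)\,\wt(X)\ge(1-33\delta\ell^2)\,\wt(X), \]
as required. \qed
\end{proof}

\subsection{Traveling Salesperson}

Here too we solve a more general problem, the directed rural postman problem.

\begin{theorem}\label{thm:postman}
Let $D$, $m$ and $w$ be as in Theorem~\ref{thm:tour}, and let $R$ be a non-empty
set of arcs that lie on a common closed walk. In time $(w/\eps)^{O(w)}m^{O(1)}$
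we can find a closed walk that traverses all of $R$ and whose weight is at most
$1+\eps$ times the minimum $\OPT$.
\end{theorem}

Theorem~\ref{thm:tw} follows by adding a loop of weight $0$ at every vertex and
letting $R$ be the set of these loops. Item~2 of Theorem~\ref{thm:cw} follows
from Lemma~\ref{lem:network}, with $D=N(G)$ and $R=\{a_v: v\in V(G)\}$.

Any non-empty walk can be \emph{shortened} to a non-empty walk with at most
$m^2$ arcs, without changing its ends, losing an arc of $R$ or gaining weight.
To do so, keep the first traversal of each arc and reduce the remaining
stretches to paths.

\subsubsection*{Dynamic Program}

Let $s$ be the tail of an arc in $R$. We use the tree of
Section~\ref{sec:cycle}, now with $M=2m^2$, $\ell=\lceil\log(4M)\rceil$ and
$\delta=\eps/(132H\ell)$. A system at $t$ is now a multiset of non-empty walks
in $A_t$ with ends in $U_t$. Some members are \emph{marked}, and together the
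marked members traverse $R\cap A_t$. A leaf stores the arcs of $A_t$, with those
in $R$ marked.

Let $F$ be a union of stored systems of the children of $t$. If $t$ forgets
nothing, $F$ is a candidate. If $t$ forgets $p$, the candidates are:
\begin{itemize}
\item $F$ with its loops at $p$ deleted, provided that none of them is marked;
\item for each member $f$ from $U_t$ to $p$, the result of adding a marked walk
$f'$ that consists of $f$ followed by all marked loops at $p$, then unmarking
$f$ and deleting the loops at $p$.
\end{itemize}
A derived system is formed as before, except that it may use each member of the
candidate any number of times and must use every marked member. All its own
members are marked. For each pattern we store a lightest matching derived
system, with its members shortened. To find it, we use the flows of
Lemma~\ref{lem:flow}. The arcs that represent members now have infinite
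capacity, and lower bound $1$ if they are marked, and we minimize the weight. We
output the concatenation of the members of the lightest system at the root.

\subsubsection*{Analysis}

By (\ref{eq:fit}), the number of members in a system that fits a pattern is
polynomial in $k$, $M$ and $1/\delta$. So the running time is as before. Put
$\gamma=66\delta\ell=\eps/(2H)$, so that $(1+\gamma)^H\le1+\eps\le2$. We claim
that for each level $h$ there are stored systems, one per node, and a tour $X$
through $s$ made of copies of their members, such that $X$ contains every marked
member and
\[ \wt(X)\le(1+\gamma)^h\,\OPT,\qquad |X|\le(1+\gamma)^hm^2\le M. \]
The case $h=H$ proves Theorem~\ref{thm:postman}. For $h=0$ we take a shortened
optimal walk.

Given $X$ for level $h-1$, perform Step~1 of Lemma~\ref{lem:main} with the
following change at a node that forgets $p$. If $X$ avoids $p$, then no loop at
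$p$ is marked, so the first candidate is available. Otherwise, delete the loops
at $p$ and replace one copy of an entering member $f$ by $f'$. Since $X$
contained every marked loop, its weight does not grow. After concatenating at
$p$, we have a tour made of derived systems $X_t$, with at most $|X|$ members
and weight at most $\wt(X)$. As in Step~2, the table of $t$ holds a system $F_t$
with $\wt(F_t)\le\wt(X_t)$ that fits a pattern describing $X_t$.

Apply Lemma~\ref{lem:exchange}. Where a bundle must grow, add copies of its
lightest member. Where it must shrink, move members to a reserve $W$. We obtain
a tour $Z$ through $s$ with $|Z|\le|X|$ and
$\wt(Z)+\wt(W)\le(1+\delta)\wt(X)$. For every type $e$ we have
$|W_e|\le\frac{\delta}{1-\delta}|Z_e|\le2\delta|Z_e|$. Now apply
Lemma~\ref{lem:thick} to $Z$ with parameter $2\delta$. It adds at least $|W_e|$
copies of type $e$, and we replace $|W_e|$ of them by the members of $W_e$. The
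new tour contains every member of every $F_t$. It has at most
$(1+64\delta\ell)|X|$ members, and its weight is at most
\[ (1+64\delta\ell)\,\wt(Z)+\wt(W)\le(1+64\delta\ell)(1+\delta)\,\wt(X)
\le(1+\gamma)\,\wt(X). \]
This proves the claim.

\subsection{Covering and Packing}

Let $\Phi$ be a CNF formula and let $V$ be a non-empty set of its variables.
Each satisfying assignment defines a subset of $V$, namely the variables of $V$
that it makes true. Let $\mathcal F$ be the family of these subsets. In the
\emph{primal graph} of $\Phi$, two variables are adjacent if they share a
clause.

\begin{theorem}\label{thm:cnf}
Let $\Phi$ have size $m$, and let a tree decomposition of width $w$ of its
primal graph be given. In time $(1/\eps)^{2^{O(w)}}m^{O(1)}$ we can find
\begin{enumerate}
\item a cover of $V$ by at most $(1+\eps)\OPT$ sets of $\mathcal F$, if a cover
exists;
\item at least $(1-\eps)\OPT$ pairwise disjoint sets of $\mathcal F$, if
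$\emptyset\notin\mathcal F$.
\end{enumerate}
\end{theorem}

\subsubsection*{Dynamic Program}

In both problems $\OPT\le m$. Apply Lemma~\ref{lem:balance}, and let $H$ be the
height and $U_t$ the bags of the result. Let $M$ be the number of pairs
$(t,\alpha)$ in which $\alpha$ is an assignment to $U_t$. Put
$\ell=\lceil\log(4M)\rceil=O(w+\log m)$ and $\delta=\eps/(32(H+1)\ell)$.

Let $q_0=0$ and $q_{i+1}=q_i+1+\lfloor\delta q_i\rfloor$, and let $\mathcal Q$
consist of these numbers up to the first one that is at least $2m$. As $q_1=1$
and $q_{i+1}\ge(1+\delta)q_i$, we have $|\mathcal Q|=O(\log m/\delta)$. For an
integer $0\le x\le2m$, write $x^\uparrow$ and $x^\downarrow$ for $x$ rounded up
and down to $\mathcal Q$. Both differ from $x$ by at most
$\lfloor\delta x\rfloor$.

A \emph{histogram} at $t$ is a function $h_t:\{0,1\}^{U_t}\to\mathcal Q$ which
is zero on every assignment that violates a clause contained in $U_t$. For an
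assignment $\beta$ to a subset of $U_t$, let $h_t[\beta]$ be the sum of $h_t$
over all extensions of $\beta$. A \emph{certificate} is a choice of one
histogram per node that meets the following conditions. They are required for
all nodes $t$, all $v\in V\cap U_t$, all children $c$ of $t$ and all assignments
$\beta$ to $U_t\cap U_c$.
\begin{itemize}
\item For covering: $h_t[v=1]\ge1$ and $h_t[\beta]\ge h_c[\beta]$, and
$h_t[\beta]=0$ whenever $h_c[\beta]=0$.
\item For packing: $h_t[v=1]\le1$ and $h_t[\beta]\le h_c[\beta]$.
\end{itemize}
The \emph{value} of a certificate is the sum of the histogram at the root. Each
condition involves only one node or one edge of the tree. A bottom-up pass
therefore finds a certificate of minimum or maximum value, in time polynomial in
$m$ and in the number of histograms. This number is
$(w\log m/\eps)^{2^{O(w)}}$, so (\ref{eq:log}) gives the stated running time.

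\subsubsection*{Analysis}

We first turn a certificate into a solution with as many sets as its value. For
each node $t$ we build a list of assignments to the variables in the bags of the
subtree of $t$. They will satisfy the clauses contained in these bags, and their
restrictions to $U_t$ will have histogram $h_t$. Each variable of $V$ in these
bags will be true at least once (for covering) or at most once (for packing).

Start with $h_t(\alpha)$ copies of each assignment $\alpha$ to $U_t$. For each
child $c$, adjust the list of $c$ so that exactly $h_t[\beta]$ of its entries
extend $\beta$, for every assignment $\beta$ to $U_t\cap U_c$. For covering we
do this by duplicating entries, and for packing by discarding entries. The
conditions on a certificate say precisely that this is possible, and the
adjusted list is still a covering or a packing, respectively. Now match the
entries of the two lists that agree on $U_t\cap U_c$ one to one, and merge them.
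The merged assignments are consistent, because the subtree of $c$ shares only
$U_t\cap U_c$ with the other bags. Every clause is contained in some bag, so the
list at the root is a solution.

It remains to show that a good certificate exists. Let $\mathcal L_0$ be a list
of satisfying assignments that forms an optimal solution. For a list
$\mathcal L$, let $\mathcal L[\beta]$ be the number of entries that extend
$\beta$. We define lists $\mathcal L_1,\dots,\mathcal L_{H+1}$ in turn. Apply
Lemma~\ref{lem:sample} to the entries of $\mathcal L_j$, with unit costs and
with one set for each pair $(t,\alpha)$, consisting of the entries that extend
$\alpha$. To obtain $\mathcal L_{j+1}$, duplicate the sampled entries in the
case of covering, and delete them in the case of packing. Each step changes the
length by at most a fraction $16\delta\ell=\eps/(2(H+1))$.

For covering, all lists have length at most $e^{\eps/2}\OPT\le(1+\eps)\OPT\le2m$.
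At a node $t$ of depth $H-j$ put $h_t(\alpha)=\mathcal L_j[\alpha]^\uparrow$. By
the choice of the sample,
\[ \mathcal L_j[\alpha]\le h_t(\alpha)\le
\mathcal L_j[\alpha]+\lfloor\delta\mathcal L_j[\alpha]\rfloor\le
\mathcal L_{j+1}[\alpha]. \]
A child $c$ of $t$ has depth $H-(j-1)$. Summing these inequalities at $c$ and at
$t$ gives $h_c[\beta]\le\mathcal L_j[\beta]\le h_t[\beta]$. All lists contain
the same distinct assignments, so each of $h_c[\beta]$ and $h_t[\beta]$ is zero
exactly when $\mathcal L_0[\beta]$ is. Also
$h_t[v=1]\ge\mathcal L_0[v=1]\ge1$. Thus we have a certificate of value at most
$|\mathcal L_{H+1}|\le(1+\eps)\OPT$.

For packing, put $h_t(\alpha)=\mathcal L_j[\alpha]^\downarrow$. Then
$\mathcal L_{j+1}[\alpha]\le h_t(\alpha)\le\mathcal L_j[\alpha]$. It follows
that $h_t[\beta]\le\mathcal L_j[\beta]\le h_c[\beta]$ and that
$h_t[v=1]\le\mathcal L_0[v=1]\le1$. This certificate has value at least
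$|\mathcal L_{H+1}|\ge(1-\eps)\OPT$. The proof of Theorem~\ref{thm:cnf} is
complete.

\subsection{Graph Coloring and Definable Sets}

To prove item~3 of Theorem~\ref{thm:cw}, take a variable for each vertex of
$N(G)$ and for each vertex of $G$, and let $V=V(G)$. For every auxiliary arc
from $x$ to $y$ add the clause $x\Rightarrow y$. For every $v\in V$ add the
clauses $v\Rightarrow\mathrm{head}(a_v)$ and
$v\Rightarrow\neg\,\mathrm{tail}(a_v)$. A set $I\subseteq V$ belongs to
$\mathcal F$ if and only if there are no $u,v\in I$ with an auxiliary path from
the head of $a_u$ to the tail of $a_v$. Indeed, such a path forces a
contradiction. If there is none, we make true exactly those vertices of $N(G)$
that auxiliary paths reach from the heads of the arcs $a_u$ with $u\in I$.

By Lemma~\ref{lem:network}, $\mathcal F$ is thus the family of independent sets
of $G$. Adding each $v$ to the bag of its leaf gives a decomposition of the
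primal graph of width at most $4w$. Theorem~\ref{thm:cnf} now covers $G$ by at
most $(1+\eps)\chi(G)$ independent sets, and we color each vertex by the first
set that contains it.

For item~4 we use the automaton form of the theorem of Courcelle, Makowsky and
Rotics \cite{CMR00,CE12}. From $\varphi$ and $w$ one can compute a finite
bottom-up tree automaton which reads an expression with some leaves flagged, and
accepts exactly when the set of flagged vertices satisfies $\varphi$. Let $V$ be
the flags, and encode the state at each node by further Boolean variables. Each
transition involves a node and at most two children, so the accepting runs are
expressed by a CNF formula whose primal graph has a decomposition of width
bounded in terms of $\varphi$ and $w$. For packing, we first add the condition
$X\ne\emptyset$ to $\varphi$. Theorem~\ref{thm:cnf} gives the result.

\subsection{Lower Bounds}

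For $\eps=1/(n+1)$, an approximation scheme for unweighted \LC\ or for \GC\ is
exact. So item~1 of Theorem~\ref{thm:lb} follows from the lower bounds of
\cite{FGLSZ19} quoted in the introduction.

For item~2 we need a reduction with a constant gap. As in \cite{FGLSZ19}, the
set of labels on which a color appears will store information about that color.
We protect this information with an error-correcting code. We start from
3-dimensional matching, with three parts $E_1,E_2,E_3$ of size $N$ and with
$K\ge N$ triples. Petrank~\cite{Petrank94} showed that there are constants $b$
and $\gamma>0$ such that, even for $K\le bN$, it is NP-hard to distinguish
instances with $N$ disjoint triples from instances with at most $(1-\gamma)N$.

Give the elements $x$ of each part codewords $c(x)\in\{0,1\}^L$ at pairwise
Hamming distance at least $L/4$, where $L=O(\log N)$. The greedy
Gilbert--Varshamov construction does this in polynomial time. The graph $G$
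consists of the following disjoint cliques, and it has only the edges between
them that we list.
\begin{itemize}
\item For $j\in\{1,2,3\}$ and $1\le i\le L$, a clique
$W_{j,i}=\{w_{x,i}:x\in E_j\}$. We say that $w_{x,i}$ \emph{carries} the bit
$c(x)_i$.
\item A clique $C$ of $K-N$ vertices, adjacent to all vertices of all $W_{j,i}$.
\item For $j\in\{1,2,3\}$, a clique $Q_j=\{q_x:x\in E_j\}$. The vertex $q_x$ is
adjacent to all of $C$ and, for each $i$, to the vertices of $W_{j,i}$ that do
not carry $c(x)_i$.
\item A clique $Q_0$ with a vertex $q_\tau$ for each triple
$\tau=(\tau_1,\tau_2,\tau_3)$. For all $j$ and $i$, the vertex $q_\tau$ is
adjacent to the vertices of $W_{j,i}$ that do not carry $c(\tau_j)_i$.
\end{itemize}
Use two labels for each $W_{j,i}$, one per bit, and one label for each of the
other five cliques. If we add the vertices in the order above, the earlier
neighbors of every new vertex form a union of label classes. With one more label
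for the new vertex, we get an expression with $6L+6=O(\log N)$ labels.

Suppose there are $N$ disjoint triples. We use the $K$ triples as colors and
give $q_\tau$ the color $\tau$. If $x$ lies in the chosen triple $\tau$, we give
this color also to $q_x$ and to all $w_{x,i}$. We color $C$ with the $K-N$
triples that were not chosen. This coloring is proper, so $\chi(G)\le K$.

Conversely, let $\eta=\gamma/17$ and consider a proper coloring with at most
$K+\eta N$ colors. Call a color \emph{live} if it does not appear on $C$. There
are between $N$ and $N+\eta N$ live colors. Each $W_{j,i}$ and each of
$Q_1,Q_2,Q_3$ uses $N$ live colors, and $Q_0$ uses $K$ colors. So each of these
cliques misses at most $\eta N$ live colors. By counting, for each $j$ at most
$4\eta N$ live colors are missing from $L/4$ or more of the cliques $W_{j,i}$.
Hence at least $(1-16\eta)N$ live colors appear on all of $Q_0,\dots,Q_3$ and,
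for every $j$, on more than $3L/4$ of the cliques $W_{j,i}$.

Let such a color appear on $q_\tau\in Q_0$ and on $q_x\in Q_j$. Whenever it
appears on a vertex of $W_{j,i}$, this vertex is adjacent to neither of the two,
so $c(x)_i=c(\tau_j)_i$. The two codewords thus differ in fewer than $L/4$
positions, which forces $x=\tau_j$. Different colors appear on different
vertices $q_x$, so their triples are disjoint. We have found more than
$(1-\gamma)N$ disjoint triples.

Put $\eps_0=\eta/b$, so that $(1+\eps_0)K\le K+\eta N$. A
$(1+\eps_0)$-approximation in time $2^{2^{o(w)}}n^{O(1)}$ would distinguish the
two cases in time $2^{N^{o(1)}}$. This contradicts the ETH and proves
Theorem~\ref{thm:lb}.

\section{Conclusions}

Together with the results of \cite{Lampis14}, our schemes show that all four
problems of Fomin et al.\ can be approximated arbitrarily well in FPT time on
clique-width. Subtraction in a dynamic program did not have to be avoided. It
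was enough that all large counters of a solution can be moved in one direction
at small cost.

Two questions about running times remain. First, can the factor $w^{O(w)}$ for
\LC\ be reduced to $2^{O(w)}$? Second, Theorem~\ref{thm:lb} excludes a singly
exponential algorithm for coloring only for ratios close to $1$. Is some larger
constant ratio achievable in time $2^{w^{O(1)}}n^{O(1)}$?

\end{document}
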